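\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Gauge Multiplets of Arbitrary Spin as Infinite-Momentum/Zero-Mass
Limits of Systems of Massive Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-dimensional representations of the $E(2)$-like little group are
considered as limits of systems of massive particles which mix as their mass
goes to zero. For representations on which the Casimir operator
$N_1^2+N_2^2$ vanishes, a necessary and sufficient condition for being such a
limit is obtained. It is a set of rank inequalities, it holds for any number of
particles of any spins, and it can be tested in polynomially many arithmetic
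operations. It is also shown that, for distinct spins, no condition is needed
when the Casimir operator is as far from zero as possible. With no assumption on
the Casimir operator, all limits are then determined for two particles of
arbitrary spins, and for any number of particles of spin at most one. The
four-potential and the Maxwell field tensor are special cases. A spin-2 and a
spin-1 particle together are found to have a continuum of inequivalent limits.
\end{abstract}

\maketitle

\section{Introduction}

A massive particle can be brought to rest and a massless one cannot. Wigner
showed that their internal symmetries differ accordingly: the little group is
$O(3)$-like in the first case and $E(2)$-like in the second~\cite{wigner}. The
two groups are connected by the In\"on\"u--Wigner contraction~\cite{iw}. Under an
infinite boost, the transverse rotations turn into gauge
transformations~\cite{hks,kw}.

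The same question can be asked of the representations. Weinberg constructed
massless fields from the states which gauge transformations leave
fixed~\cite{weinberg}. Ba\c{s}kal and Kim boosted the massive spin-1 states made
from two $SL(2,C)$ spinors, and obtained the four-potential and the Maxwell field
tensor~\cite{bk}. Mund, Rehren and Schroer later showed how the helicities of a
massive tensor field decouple in the massless limit~\cite{mrs}, and Nguyen
carried out the infinite boost on the one-particle Hilbert space for every
spin~\cite{nguyen}. Bernstein, Higson and Subag treated contractions as algebraic
families and classified the generically irreducible families for
$SL(2)$~\cite{bhs}. These works contract one irreducible representation at a
time.

With several particles, the states can mix in a way which depends on the mass, as
they do in the St\"uckelberg formalism. The limit then need not be a direct sum
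of one-particle limits. There are many candidates for it. Indecomposable
finite-dimensional representations of $E(2)$ were constructed by Repka and de
Guise~\cite{rdg}. Savage identified all finite-dimensional representations with
modules over a preprojective algebra, and showed that their classification is a
wild problem~\cite{savage}. Which of them are limits of massive systems? We know
of no published criterion, and this is the problem of the present paper.

We solve it for all representations whose Casimir operator vanishes, with no
restriction on the number of particles or on their spins. We solve it without
that assumption for two particles, and for any number of particles of spin at
most one. The last case includes all the spins considered in Ref.~\cite{bk}. The
results are collected in Table~\ref{tab}.

In Sec.~\ref{little}, we formulate the limit for a system of particles. In
Sec.~\ref{zero}, rank inequalities are derived which every limit obeys. In
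Sec.~\ref{construct}, we prove that they are sufficient when the Casimir operator
vanishes. Nonvanishing Casimir operators are treated in Sec.~\ref{nonzero}, and
the two complete classifications are given in Sec.~\ref{systems}.

\section{Little Groups and their Contraction}\label{little}

Let $J_i$ and $K_i$ generate rotations and boosts, and let
$B(\eta)=\exp(-i\eta K_3)$. The operators $L_i=(J_i-iK_i)/2$ and
$R_i=(J_i+iK_i)/2$ are two commuting angular momenta, and
$B(\eta)=\exp[\eta(L_3-R_3)]$. With $t=e^{-2\eta}$, the boosted and renormalized
ladder operators are
\begin{equation}\label{boosted}
X_t=e^{-\eta}BJ_+B^{-1}=L_++tR_+,\qquad
Y_t=e^{-\eta}BJ_-B^{-1}=R_-+tL_- .
\end{equation}
They satisfy $[X_t,Y_t]=2tJ_3$. At $t=0$ they become the commuting operators
\begin{equation}
x=\tfrac12(N_2-iN_1),\qquad y=\tfrac12(N_2+iN_1),
\end{equation}
where $N_1=K_1-J_2$ and $N_2=K_2+J_1$ generate the gauge transformations. The
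Casimir operator is $N_1^2+N_2^2=4xy$. It is proportional to the square of the
Pauli--Lubanski vector.

By a \emph{multiplet} we mean a finite-dimensional complex space
$M=\bigoplus_m M_m$, graded by helicity $m\in\frac12\mathbb Z$, with commuting
operators $x$ and $y$ which raise and lower $m$ by one. The operator $xy$ is
nilpotent, but need not be zero.

A multiplet is a \emph{limit} if it arises as follows. There is a
finite-dimensional Lorentz representation $W$, and for each large $\eta$ a
rotation-invariant subspace $U(\eta)\subset W$, such that $B(\eta)U(\eta)$
converges to a subspace equivalent to $M$. Here $U(\eta)$ holds the rest-frame
states of the particles, and its dependence on $\eta$ is the mixing. The
following lemma, proved in the Appendix, removes $W$ from the problem.

\begin{lemma}\label{abstract}
A multiplet $M$ is a limit if and only if, for all small $t>0$, there are
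operators $x_t,y_t$ on $M$ which raise and lower helicity by one and satisfy
\begin{equation}\label{deformed}
[x_t,y_t]=2tJ_3,\qquad x_t\to x,\quad y_t\to y\quad(t\to0).
\end{equation}
\end{lemma}

These are the relations of a deformed preprojective algebra~\cite{cbh}. It
follows from the lemma that direct sums of limits are limits, and that the limits
form a closed set among the pairs $(x,y)$ on a given graded space.

Integer and half-odd helicities do not mix, so we treat one class at a time. If
$M$ is a limit of $n_j$ particles of spin $j$, then
\begin{equation}\label{count}
d_m\equiv\dim M_m=\sum_{j\ge|m|}n_j .
\end{equation}
Thus $M$ determines the spins. We assume throughout that its dimensions have this
form.

A pair $(m,m+1)$ will be called a \emph{link}. A \emph{chain} is a multiplet with
one state at each helicity of an interval and no others. On each link of a chain,
$x$ and $y$ are numbers whose product is zero. Every chain on $[-j,j]$ is a limit
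of spin $j$. Indeed, (\ref{deformed}) holds if
\begin{equation}\label{chain}
x_ty_t=t(j-m)(j+m+1)
\end{equation}
on each link $(m,m+1)$. We solve this by keeping the nonzero one of $x,y$ fixed,
or by taking $x_t=y_t$ if both vanish.

The four-potential with the Lorentz condition is the chain on $[-1,1]$ in which
$x$ and $y$ both map into helicity zero. The Maxwell field tensor spans the
gauge-invariant ends of two chains on $[-1,1]$, one with $y=0$ and one with
$x=0$. This is the result of Ref.~\cite{bk} in the present notation.

\section{Rank Inequalities}\label{zero}

A \emph{word} $\omega$ assigns one of the letters $x,y$ to each link. A
\emph{section} of $M$ along $\omega$ is a family of vectors $v_m\in M_m$ such
that
\begin{equation}\label{section}
v_{m+1}=xv_m\ \text{ if $(m,m+1)$ has the letter $x$},\qquad
v_m=yv_{m+1}\ \text{ if it has the letter $y$}.
\end{equation}
Let $\sigma_\omega(M)$ be the dimension of the space of sections. We say that
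$\omega$ is \emph{open at $j$} if it has $y$ on the link $(-j-1,-j)$ and $x$ on
the link $(j,j+1)$. It is \emph{closed at $j$} if it has the opposite letter on
both links.

Consider a massive particle of spin $j$, and a word open at $j$. The ladder
operators are invertible on each link inside $[-j,j]$, and the two boundary links
impose no condition. The particle therefore supplies one section. The sections
form the kernel of a matrix which depends continuously on $x$ and $y$, and the
dimension of a kernel cannot drop in a limit. Hence every limit satisfies
\begin{equation}\label{ineq}
\sigma_\omega(M)\ \ge\sum_{j:\ \omega\text{ open at }j}n_j
\qquad\text{for every word }\omega .
\end{equation}
For one fixed word, rank conditions of this kind describe the degenerations of
representations of a quiver of type $A$~\cite{adf}. Here all words are imposed at
once.

Counting the unknowns and the equations in (\ref{section}) gives, for any
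multiplet,
\begin{equation}\label{euler}
\sigma_\omega(M)\ \ge\sum_{\text{open}}n_j-\sum_{\text{closed}}n_j .
\end{equation}
Thus (\ref{ineq}) is a restriction only for words which are open at one of the
spins present and closed at another.

When the Casimir operator vanishes, there is no other restriction.

\begin{theorem}\label{main}
Let $M$ be a multiplet with dimensions (\ref{count}) and $xy=0$. The following
are equivalent.
\begin{enumerate}
\item[(a)] $M$ is a limit.
\item[(b)] $M$ satisfies (\ref{ineq}).
\item[(c)] $M$ can be approximated arbitrarily well by direct sums of chains, with
$n_j$ chains on $[-j,j]$ for each $j$.
\end{enumerate}
Whether they hold can be decided in a number of arithmetic operations polynomial
in $\dim M$.
\end{theorem}

We have shown that (a) implies (b), and (c) implies (a) by (\ref{chain}). The
next section proves the rest. The plan of showing that such inequalities suffice
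by working inward from a boundary was suggested by the Okamura--Seymour theorem on
planar flows~\cite{os}, although that theorem is not used.

\section{Construction of the Massive Particles}\label{construct}

In this section $xy=yx=0$. We make a list of the particles, with $n_j$ entries of
spin $j$, and let $s$ be the largest spin.

\subsection{Windows and Frames}

The \emph{window} $q$ consists of the spaces $M_m$ with $|m|\le q$ and the links
between them. Particles of spin at least $q$ are called \emph{outer}. Their
number is $n=d_q$. A \emph{frame} on the window consists of complete flags
\begin{equation}
0=F_0\subset\dots\subset F_n=M_{-q},\qquad 0=G_0\subset\dots\subset G_n=M_q,
\end{equation}
and two numberings $\lambda,\rho$ of the outer particles by $1,\dots,n$. Let
$r(a,b)$ be the number of outer particles with $\lambda\le a$ and $\rho\le b$.

For a word $\omega$ on the window, let $\sigma_\omega(F_a,G_b)$ be the dimension
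of the space of sections on the window with $v_{-q}\in F_a$ and $v_q\in G_b$. Let
$o(\omega)$ be the number of particles of spin less than $q$ at whose spin
$\omega$ is open. We call the frame \emph{admissible} if
\begin{equation}\label{adm}
\sigma_\omega(F_a,G_b)\ \ge\ r(a,b)+o(\omega)
\qquad\text{for all $\omega$ and all }0\le a,b\le n .
\end{equation}

A set of operators and flags on the window is \emph{split} if each $M_m$ has a
basis, labelled by the particles of spin at least $|m|$, with two properties:
\begin{itemize}
\item The window is the direct sum of the chains spanned by the vectors of the
individual particles.
\item $F_a$ is spanned by the vectors with $\lambda\le a$, and $G_b$ by those with
$\rho\le b$.
\end{itemize}
The frame is \emph{attainable} if the given $(x,y,F,G)$ lies in the closure of
the split sets. For fixed $\lambda,\rho$, this closure is invariant under changes
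of basis in the spaces $M_m$.

For $q=s+1$ there are no outer particles, and only one frame. It is admissible
exactly when (b) holds, and attainable exactly when (c) holds. We shall move from
this frame to the center by steps with the following properties:
\begin{enumerate}
\item[(i)] If the old frame is admissible, so is the new one.
\item[(ii)] If the new frame is attainable, so is the old one.
\end{enumerate}
Each statement about the left end has a mirror image at the right end, obtained
by interchanging $x$ with $y$, $F$ with $G$, and $\lambda$ with $\rho$.

\begin{lemma}\label{interp}
Fix $b$, and suppose that (\ref{adm}) holds at $a=a_1$ and $a=a_2$. Suppose also
that $\rho$ decreases as $\lambda$ runs from $a_1+1$ to $a_2$. Then (\ref{adm})
holds for $a_1\le a\le a_2$, whatever the intermediate spaces $F_a$ are.
\end{lemma}

\begin{proof}
Within this range the particles with $\rho\le b$ come last, so
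\[
r(a,b)=\max\{\,r(a_1,b),\ r(a_2,b)-(a_2-a)\,\}.
\]
On the other hand, $\sigma_\omega(F_a,G_b)$ is at least
$\sigma_\omega(F_{a_1},G_b)$, and at least
$\sigma_\omega(F_{a_2},G_b)-(a_2-a)$.
\end{proof}

\subsection{Sorting the Flags}

Let $q>0$, and consider the leftmost link of the window. In $M_{-q}$ we have
$\im y\subset\ker x$. Any two flags have a common adapted basis. We can therefore
choose $u_1,\dots,u_n$ such that $F_a$ is spanned by the first $a$ vectors, and
$\im y$ and $\ker x$ are spanned by subsets of the basis. Give level $a$ the
\emph{type}
\[
2\ \text{ if }u_a\in\im y,\qquad
1\ \text{ if }u_a\in\ker x\setminus\im y,\qquad
0\ \text{ otherwise}.
\]
The types do not depend on the choice of basis. The flag is \emph{sorted} if they
are nondecreasing.

Suppose level $a$ has a larger type than level $a+1$. The flags which agree with
$F$ except at level $a$ form a projective line. It consists of $F$ and the flags
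$F(\tau)$ with
\begin{equation}
F(\tau)_a=F_{a-1}+\mathbb C\,(u_{a+1}+\tau u_a),\qquad\tau\in\mathbb C .
\end{equation}
In the new frame we replace $F$ by $F(0)$, which interchanges the two types. We
also interchange the particles numbered $a$ and $a+1$ by $\lambda$, if this is
needed to put them in decreasing order of $\rho$. The inequalities (\ref{adm}) at
the other levels do not change, so (i) follows from Lemma~\ref{interp}.

To prove (ii), take a sequence of split sets converging to the new frame. In each
of them, order the basis of $M_{-q}$ by the old numbering $\lambda$. This changes
the left flag at most at level $a$. Along a subsequence, these flags converge to
a point $F^*$ of the projective line. Thus $F^*$ is attainable with the old
numbering. If $F^*=F$, we are done.

Otherwise $F^*=F(\tau_0)$ for some $\tau_0$. Let $\varphi$ send $u_{a+1}$ to
$u_a$, and the other basis vectors to zero. Since level $a$ has type at least
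$1$, we have $x\varphi=0$. Since level $a+1$ has type at most $1$, we have
$\varphi y=0$. Hence the change of basis $1+\tau\varphi$ in $M_{-q}$ leaves $x$,
$y$ and $G$ unchanged. It carries $F(\tau_0)$ to $F(\tau_0+\tau)$, which tends to
$F$ as $\tau\to\infty$. This proves (ii).

Each step removes one inversion from the sequence of types. After fewer than
$n^2$ steps, $F$ is sorted. The mirror steps then sort $G$ without changing $F$
or $\lambda$.

\subsection{Crossing the Outermost Links}

Let $q\ge1$, with both flags sorted. We pass to the window $q-1$. The
$\ell=n_{q-1}$ particles of spin $q-1$ now become outer, and we call them
\emph{new}.

Suppose the levels $1,\dots,\alpha$ of $F$ have type $0$, the levels
$\alpha+1,\dots,\beta$ have type $1$, and the rest have type $2$. Then $F_\alpha$
is a complement to $\ker x$, and $F_\beta$ is a complement to $\im y$. In the
$(n+\ell)$-dimensional space $M_{-q+1}$, put
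\begin{equation}\label{newflag}
F'_a=xF_a\quad(a\le\alpha),\qquad F'_{a+\ell}=y^{-1}F_a\quad(a\ge\beta).
\end{equation}
These spaces have the indicated dimensions. Since
$F'_\alpha=\im x\subset\ker y=F'_{\beta+\ell}$, they form a partial flag, which
we complete arbitrarily.

Give each old outer particle the type of its level. Put $\lambda'=\lambda$ for
type $0$, and $\lambda'=\lambda+\ell$ for type $2$. The particles of type $1$ and
the new particles fill the \emph{middle block} $\alpha<\lambda'\le\beta+\ell$, in
an order to be fixed below. Define $G'$ and $\rho'$ by the mirror construction.

Let us prove (i). Call an index $a'$ \emph{low} if $a'\le\alpha$, and \emph{high}
if $a'\ge\beta+\ell$. Define low and high indices $b'$ in the mirror way. Suppose
that each of $a'$ and $b'$ is low or high. We extend a word $\omega'$ on the
small window to a word $\omega$ on the large one as follows:
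\begin{itemize}
\item If $a'$ is low, add $x$ on the left and put $a=a'$. If it is high, add $y$
and put $a=a'-\ell$.
\item If $b'$ is low, add $y$ on the right and put $b=b'$. If it is high, add $x$
and put $b=b'-\ell$.
\end{itemize}
By (\ref{newflag}), and because $x$ is injective on $F_\alpha$, restriction to
the small window is a bijection between the corresponding spaces of sections.
Thus
\begin{equation}\label{eq1}
\sigma_{\omega'}(F'_{a'},G'_{b'})=\sigma_\omega(F_a,G_b).
\end{equation}
An old particle is counted in $r'(a',b')$ exactly when it is counted in $r(a,b)$.
A new particle is counted exactly when both indices are high, that is, when
$\omega$ is open at $q-1$. Therefore
\begin{equation}\label{eq2}
r'(a',b')+o(\omega')=r(a,b)+o(\omega).
\end{equation}
Equations (\ref{eq1}) and (\ref{eq2}) give (\ref{adm}) at these indices, for any
order within the middle blocks.

Now fix any order in the right middle block, and arrange the left one by
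decreasing $\rho'$. Lemma~\ref{interp} gives (\ref{adm}) for all $a'$ and all low
or high $b'$. Next rearrange the right middle block by decreasing $\lambda'$.
This does not change the inequalities just obtained, and the mirror image of
Lemma~\ref{interp} gives the remaining ones. This proves (i).

To prove (ii), take a split set on the small window close to the new frame. Its
left flag is $gF'$ for some operator $g$ on $M_{-q+1}$ close to the identity.
Replace $(x,y)$ on the leftmost link by $(gx,yg^{-1})$. Then (\ref{newflag})
holds with the flag of the split set. Let $e_i$ be the basis vector of particle
$i$ in $M_{-q+1}$. We define its vector $f_i$ in $M_{-q}$ according to its type:
\begin{itemize}
\item For type $0$, let $f_i$ be the unique vector in $F_\alpha$ with $xf_i=e_i$.
\item For type $1$, let $f_i=u_{\lambda(i)}$.
\item For type $2$, let $f_i=ye_i$.
\end{itemize}
In each case $f_i$ lies in $F_{\lambda(i)}$ and not in $F_{\lambda(i)-1}$. We
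have $xf_i=0$ for types $1$ and $2$. We have $ye_i=0$ for types $0$ and $1$ and
for the new particles. The leftmost link is therefore split, with the flag $F$.
The mirror construction splits the rightmost link. The resulting split set on the
large window is as close as we wish to the old frame, which proves (ii).

\subsection{The Central Helicity}

For integer spins, sorting and crossing bring us to the window $q=0$. For
half-odd spins, they bring us to $q=\frac12$, which has a single link. We sort
$F$ and cross this link from the left only, with $\ell=0$, leaving $G$ and $\rho$
unchanged. The proofs of (i) and (ii) above apply with the right-hand link
omitted.

In both cases we end with two flags in one vector space and no links.
Admissibility now reads
\begin{equation}\label{final}
\dim(F_a\cap G_b)\ \ge\ r(a,b)\qquad\text{for all }a,b .
\end{equation}
The split pairs of flags are those for which equality holds throughout. By
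Ehresmann's description of Schubert varieties, their closure is exactly the set
of pairs satisfying (\ref{final}); see Ref.~\cite{fulton}, Sec.~10.5. So the last
frame is attainable if it is admissible.

If (b) holds, (i) shows that the last frame is admissible. It is then attainable,
and (ii) gives (c). Moreover, the steps never refer to the words. They can be
carried out on any $M$ with $xy=0$, and we have
\[
\text{(b)}\ \Longrightarrow\ (\ref{final})\ \Longrightarrow\ \text{(c)} .
\]
It is thus enough to perform the steps and check (\ref{final}). This takes
polynomially many operations of linear algebra, and completes the proof of
Theorem~\ref{main}.

\section{Nonvanishing Casimir Operators}\label{nonzero}

A multiplet with $xy\ne0$ cannot be approximated by sums of chains, and a
different construction is needed. Let there be $k$ particles with distinct spins.
Then $d_m=k$ whenever $|m|$ does not exceed the smallest spin. We call these
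helicities \emph{central}.

\begin{theorem}\label{regular}
Suppose the spins are distinct, and $xy$ is a single Jordan block on $M_{m_0}$ for
some central helicity $m_0$. Then $M$ is a limit.
\end{theorem}

\begin{proof}
We deform the parts of $M$ on the two sides of $m_0$ separately, and then join
them.

Attach a number $c_{m+1/2}$ to each link $(m,m+1)$, and consider the equations
\begin{equation}\label{general}
xy+c_{m-1/2}=yx+c_{m+1/2}\qquad\text{on }M_m .
\end{equation}
For $c_{m+1/2}=t(m+\frac12)^2$ they are the commutation relation
(\ref{deformed}). Let $\chi_m(u)$ be the characteristic polynomial of either side
of (\ref{general}). The two products of a pair of rectangular matrices have the
same nonzero eigenvalues, so
\begin{equation}
\chi_{m+1}(u)=(u-c_{m+1/2})^{d_{m+1}-d_m}\,\chi_m(u).
\end{equation}
Iterating from either end, we obtain
\begin{equation}\label{charpoly}
\chi_{m_0}(u)=\prod_j(u-c_{-j-1/2})=\prod_j(u-c_{j+1/2}),
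\end{equation}
where the products run over the $k$ spins.

Leave the $k$ numbers $c_{j+1/2}$ free, and put $c_{m+1/2}=t(m+\frac12)^2$ on all
other links, with $t$ complex. Let $\mathcal X$ be the set of solutions of
(\ref{general}), and put $D=\sum_m d_md_{m+1}$. There are $2D+k+1$ unknowns. The
number of equations is
\begin{equation}
\sum_m d_m^2=D+\tfrac12\sum_m(d_{m+1}-d_m)^2=D+k .
\end{equation}
By Krull's theorem, every irreducible component of $\mathcal X$ has dimension at
least $D+1$.

At $t=0$, Eq.~(\ref{charpoly}) forces the free numbers to vanish. This part of
$\mathcal X$ is thus the set of all multiplets with dimensions $d_m$. That set has
dimension $D$, by Theorem~12.3 of Lusztig~\cite{lusztig}; see also
Ref.~\cite{savage}. Hence $t$ does not vanish identically on any component, and
there is an analytic curve in $\mathcal X$ through $M$ on which $t$ is not
constant. By the open mapping theorem, we get a solution for every small $t>0$,
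tending to $M$ as $t\to0$.

All the free numbers sit to the right of $m_0$. Keep only the links to the left of
$m_0$. They satisfy the commutation relation (\ref{deformed}) at every $m<m_0$.
On $M_{m_0}$ they define
\[
Z_t^-=x_ty_t+t(m_0-\tfrac12)^2,
\]
whose characteristic polynomial is $\prod_j[u-t(j+\frac12)^2]$. The mirror
argument gives operators on the links to the right of $m_0$, which satisfy
(\ref{deformed}) at every $m>m_0$. They define
\[
Z_t^+=y_tx_t+t(m_0+\tfrac12)^2,
\]
with the same characteristic polynomial.

Both $Z_t^\pm$ tend to the Jordan block $xy$, which has a cyclic vector $v$. For
small $t$, define $g_t$ by
\begin{equation}
g_t(Z_t^+)^iv=(Z_t^-)^iv\qquad(0\le i<k).
\end{equation}
Then $g_t\to1$. Since the characteristic polynomials agree,
$g_tZ_t^+g_t^{-1}=Z_t^-$. Replace $(x_t,y_t)$ on the link $(m_0,m_0+1)$ by
$(x_tg_t^{-1},g_ty_t)$. The relation at $m_0+1$ is unchanged, and the relation at
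$m_0$ now holds as well.
\end{proof}

\section{Two Particles and Low Spins}\label{systems}

\subsection{Two Particles of Arbitrary Spins}

Suppose first that all particles have the same spin. Then $x_ty_t$ is a multiple
of $t$ times the identity on each $M_m$, so every limit has $xy=0$. By
(\ref{euler}), the inequalities (\ref{ineq}) always hold. Thus $M$ is a limit if
and only if $xy=0$. If there is one boson and one fermion, $M$ is a sum of two
chains, and is always a limit. The remaining case of two particles is the
following.

\begin{corollary}\label{two}
Let $M$ have the helicities of two particles with spins $j>j'$, where $j-j'$ is
an integer. Then $M$ is a limit, with the following exceptions. An exception is a
sum $C\oplus C'$ of a chain $C$ on $[-j,j']$ and a chain $C'$ on $[-j',j]$ for
which the three conditions below hold, either as written or with $x$ and $y$
interchanged throughout:
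\begin{enumerate}
\item[(1)] $x\ne0$ on $C$ at the link $(-j'-1,-j')$;
\item[(2)] $y\ne0$ on $C'$ at the link $(j',j'+1)$;
\item[(3)] on each link within $[-j',j']$, either $x\ne0$ on $C$ or $y\ne0$ on
$C'$.
\end{enumerate}
In particular, every indecomposable multiplet with these helicities is a limit.
\end{corollary}

\begin{proof}
If $xy\ne0$, it is a nonzero nilpotent operator on some two-dimensional $M_m$,
and Theorem~\ref{regular} applies.

Let $xy=0$. By Theorem~\ref{main} and (\ref{euler}), $M$ fails to be a limit
exactly when $\sigma_\omega(M)=0$ for a word open at one spin and closed at the
other. Suppose $\omega$ is open at $j$ and closed at $j'$. The other case follows
by interchanging the two letters in what follows.

A multiplet with $xy=0$ is a direct sum of chains. This is the classification of
modules over a string algebra~\cite{gp,br}, since here a string can never turn
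back along the helicity axis. For a chain, the number of unknowns minus the number
of equations in (\ref{section}) is
\[
1-[\text{the left boundary letter is }x]-[\text{the right boundary letter is }y],
\]
where a bracket is $1$ if its statement is true and $0$ otherwise. This number is
at most zero for each summand, because $\sigma_\omega(M)=0$. Its sum over the
summands is zero, by the count in (\ref{euler}). So it vanishes for each summand,
which means that the two boundary letters agree.

Let $C$ be the sum of the chains bounded by $y$, and $C'$ the sum of those bounded
by $x$. The dimension of $C_m$ changes only on links with the letter $y$, and
there it changes as $d_m$ does. Thus $C$ is a chain on $[-j,j']$. Likewise $C'$ is
a chain on $[-j',j]$.

Solving (\ref{section}) from the right end shows that $\sigma_\omega(C)=0$ exactly
when $x\ne0$ on every link of $C$ with the letter $x$. Solving from the left end
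shows that $\sigma_\omega(C')=0$ exactly when $y\ne0$ on every link of $C'$ with
the letter $y$. A word with these properties, open at $j$ and closed at $j'$,
exists exactly when (1)--(3) hold.
\end{proof}

One particle has only finitely many inequivalent limits, since they are chains.
Two particles can have infinitely many. Take $j=2$ and $j'=1$. Let $a_\pm$ and
$b_\pm$ have helicity $\pm1$, let $p_\pm$ have helicity $\pm2$, and let $e_\pm$
have helicity zero. Put
\begin{equation}
\begin{aligned}
xa_-&=e_-,& xa_+&=p_+,& xe_-&=b_+,& xe_+&=b_+,& xp_-&=b_-,\\
ya_+&=e_+,& ya_-&=p_-,& ye_-&=b_-,& ye_+&=\kappa b_-,& yp_+&=b_+,
\end{aligned}
\end{equation}
with all other images zero. The operators commute and $xya_+=b_+$, so this
multiplet is a limit for every $\kappa$. For $\kappa\ne0,1$, the four lines
$\im x$, $\im y$, $\ker x$, $\ker y$ in $M_0$ are distinct, and their cross ratio
determines $\kappa$. These multiplets are therefore pairwise inequivalent. Such
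families are known in the theory of the preprojective algebra of type
$A_5$~\cite{gls}. Here they appear as limits of a massive graviton and a massive
vector particle.

\subsection{Any Number of Particles of Spin at Most One}

For spin $\frac12$, the operator $xy$ vanishes automatically, and every multiplet
is a limit. For $n$ vector particles and $r$ scalars, the dimensions are
$d_{\pm1}=n$ and $d_0=n+r$.

\begin{corollary}\label{low}
Such a multiplet is a limit if and only if
\begin{equation}\label{three}
\dim(xM_{-1}+yM_1)\le n,\qquad
\dim(M_0\cap\ker x\cap\ker y)\ge r,\qquad
\rank xy\le r .
\end{equation}
\end{corollary}

The first condition allows at most $n$ pure-gauge states of helicity zero. The
second requires at least $r$ gauge-invariant ones.

\begin{proof}
The word open at $1$ and closed at $0$ gives the first condition. The word closed
at $1$ and open at $0$ gives the second. By (\ref{euler}), these are all of
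(\ref{ineq}). The operator $z=xy$ vanishes on $M_{\pm1}$, and $x_ty_t-2t$ has
rank $r$ on $M_0$. Hence the third condition is also necessary.

We prove sufficiency by induction on $\rank z$. If $z=0$, Theorem~\ref{main}
applies. Otherwise choose $v\in M_0$ and a linear form $f$ on $M_0$ with
$f(zv)=1$. The vectors $v,xv,yv,zv$ span a four-dimensional multiplet $P$, which
is a limit by Theorem~\ref{regular}. Put
\[
Q_{-1}=\ker(fx),\qquad Q_0=\ker f\cap\ker(fz),\qquad Q_1=\ker(fy).
\]
Since $x^2$ and $y^2$ vanish on $M_0$, and $z$ vanishes on $M_{\pm1}$, the space
$Q$ is invariant under $x$ and $y$. It meets $P$ only in zero and has codimension
four. Thus $M=P\oplus Q$.

The multiplet $P$ contributes one to each of the three left-hand sides of
(\ref{three}). Therefore $Q$ satisfies (\ref{three}) with $n-1$ and $r-1$, and is
a limit by induction.
\end{proof}

The multiplet $P$ is the four-vector without the Lorentz condition. The
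four-potential of Ref.~\cite{bk} is the case $n=1$, $r=0$, and the multiplet
containing the Maxwell tensor is a case with $n=2$, $r=0$.

\begin{table}[h]
\caption{Conditions for a multiplet with dimensions (\ref{count}) to be a
limit.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Massive particles & Assumption on $xy$ & Necessary and sufficient condition\\
\hline
Any number, any spins & $xy=0$ & Inequalities (\ref{ineq})\\
Any number, distinct spins & One Jordan block at a central helicity & Always a limit\\
Any number, equal spins & None & $xy=0$\\
Two, distinct spins & None & Not an exception of Corollary~\ref{two}\\
Any number, spins $0$ and $1$ & None & Inequalities (\ref{three})\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section*{Concluding Remarks}

The contraction of a single massive particle is well established, and we claim no
novelty for it. In this paper the particles were allowed to mix, and the question
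was reversed: given the action of the gauge transformations, we asked whether a
massive system lies behind it. For a vanishing Casimir operator, the answer is the
set of inequalities (\ref{ineq}). For two particles, and for spins up to one, the
answer is complete without that assumption.

The classification is not complete for all multiplets. With three or more
particles, not all of the same spin, and some spin above one, we have not decided
the cases where $xy\ne0$ and Theorem~\ref{regular} does not apply. The
inequalities (\ref{ineq}) remain necessary there. The third condition in
(\ref{three}) shows the kind of further restriction which can occur.

\appendix
\section{Realization by Lorentz Boosts}

We prove Lemma~\ref{abstract}. Suppose $B(\eta)U(\eta)$ converges to
$M\subset W$. These subspaces are invariant under $J_3$, $X_t$ and $Y_t$. Identify
them with $M$ by projecting along a fixed $J_3$-invariant complement of $M$. The
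restrictions of $X_t$ and $Y_t$ then satisfy (\ref{deformed}).

Conversely, suppose (\ref{deformed}) holds. We may assume that all helicities
belong to one class and lie in $[-s,s]$, with $s$ in that class. Consider any
representation of the relation $[x_t,y_t]=2tJ_3$ whose helicities lie in
$[-s,s]$, generated by a vector $v$ of helicity $m$. It is spanned by
\begin{equation}\label{monomials}
x_t^ky_t^l\,v,\qquad 0\le k\le s-m,\quad 0\le l\le s+m .
\end{equation}
Indeed, the ordered monomials span it, and $y_t^lv=0$ for $l>s+m$. For $k>s-m$,
the vector $x_t^ky_t^lv$ differs from $y_t^lx_t^kv=0$ by shorter monomials.

Let $W_m$ be the Lorentz representation with $L$-spin $(s-m)/2$ and $R$-spin
$(s+m)/2$. Let $w$ be its vector of lowest $L_3$ and highest $R_3$, which has
helicity $m$. By (\ref{boosted}), the vectors $X_t^kY_t^lw$ in the range
(\ref{monomials}) form a basis at $t=0$, and hence for all small $t$. Thus $W_m$
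is the universal representation with such a generator. For every $v\in M_m$, the
rule
\begin{equation}
X_t^kY_t^l\,w\ \longmapsto\ x_t^ky_t^l\,v
\end{equation}
therefore defines an intertwining map $W_m\to M$, which converges as $t\to0$.
Summing over a basis of helicity eigenvectors, we obtain surjective intertwining
maps from a fixed Lorentz representation onto $M$, with a surjective limit.

Apply this to the dual of $M$, which also satisfies (\ref{deformed}), and
transpose. We obtain embeddings $\psi_t$ of $M$ in a fixed Lorentz representation
$W$. They intertwine $(x_t,y_t,J_3)$ with $(X_t,Y_t,J_3)$, and converge to an
embedding $\psi_0$. By (\ref{boosted}), the space
$U(\eta)=B(\eta)^{-1}\psi_t(M)$ is invariant under rotations, and
$B(\eta)U(\eta)$ converges to $\psi_0(M)$.

\end{document}
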